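# Exact phase boundary of the quantum spin glass on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase boundary of the $\pm J$ transverse field Ising spin glass on the Bethe lattice of any connectivity $q\ge3$, in continuous imaginary time and without truncating the cavity action. At every positive temperature, the quantum cavity iteration converges to the paramagnet if and only if $(q-1)\lambda^2\le1$, where $\lambda$ is an eigenvalue of a transfer operator containing no disorder. The Edwards–Anderson parameter vanishes linearly on this line, with an explicit amplitude. As $T\to0$, the line ends at the instability of the paramagnetic ground state. On random regular graphs, the same line is the thermodynamic transition at all temperatures above half the classical critical temperature.

## I. Introduction

The Bethe lattice is one of the few settings of finite connectivity in which a spin glass transition can be located exactly. For the classical $\pm J$ model on a Cayley tree with fixed boundary spins, Chayes, Chayes, Sethna and Thouless [1] proved that order sets in at $(q-1)\tanh^2\beta J=1$. This is the Kesten–Stigum condition [2]. Its analogue marks the end of the high temperature phase on sparse random graphs [3].

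Laumann, Scardicchio and Sondhi [4] extended the cavity method to a transverse field $B$. Each spin becomes a "rod" in imaginary time, and the cavity field becomes a random functional of the rod. They studied the resulting recursion numerically for $q=3$, with at most eleven time slices and a quadratic action. They found a transition line ending between $B=1.5J$ and $2J$, and an order parameter that appeared to vanish linearly. An analytic treatment was left open.

The time discretization was later removed for the ferromagnet [5], whose cavity equation was studied rigorously by Martinelli and Wouts [6]. Monte Carlo simulations of the $q=3$ glass gave a critical field of $(1.84\pm0.02)J$ [7]. For the fully connected glass, paramagnetic and ordered regions have been established [8], and the boundary is known for a variant with the self-overlap term corrected [9]. The closest rigorous result that applies at finite connectivity is due to Manai and Warzel [10]. Using the inequality of Ding, Song and Sun [11], they exclude glassy order when $B>d\tanh\beta B$, where $d$ is the spectral diameter of the coupling matrix. We know of no earlier sharp criterion at finite connectivity with $B>0$.

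Here we prove one. Our main result, Theorem 1, gives the phase boundary of the model of Ref. [4] for every $q\ge3$ and $T>0$. It includes the behavior on the critical line and the critical exponent and amplitude. Theorem 2 identifies the end of the line at $T=0$. Theorem 3 carries the criterion over to graphs with long frustrating loops. For $q=3$ we also find that a weak field lowers the critical temperature by the factor $1-B^2/6J^2+O(B^4)$.

Section II recalls the classical case. Section III sets up the quantum recursion and analyzes its transfer operator. Section IV derives the phase diagram, Section V treats random graphs, and Section VI discusses what remains open.

## II. Classical Cavity Method

Write $K=q-1$ and $J_{ij}=Js_{ij}$, with independent uniform signs $s_{ij}$. At $B=0$ the cavity magnetizations obey
$$m_0=\tanh\sum_{i=1}^K\operatorname{artanh}(s_{0i}\theta m_i),\qquad \theta=\tanh\beta J .$$
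When they are small, their mean square evolves as
$$x\mapsto K\theta^2x-2K(K-1)\theta^4x^2+\cdots .\tag{1}$$
The paramagnet therefore becomes unstable at $T_{\rm cl}=J/\operatorname{artanh}(K^{-1/2})$.

Two facts make this local calculation decisive. Longitudinal fields can only weaken the influence of one spin on another [12], and an Ising spin has just one flip-symmetric distribution. For rods, the first fact follows from Ref. [11]. The second fails, since symmetric rod distributions form an infinite-dimensional family. We must show that the iteration selects a particular one and that symmetric fluctuations about it stay noncritical. This is done in Lemmas 5 and 1(b).

## III. Quantum Cavity Method

### A. Exact Framework

On the Cayley tree of depth $n$ with center $o$, consider
$$H=-\sum_{(ij)}J_{ij}\sigma^z_i\sigma^z_j-B\sum_i\sigma_i^x-\sum_{\text{leaves }\ell}h_\ell\,\sigma^z_\ell .$$
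The boundary fields are i.i.d., independent of the signs, and not almost surely zero. Freezing one further layer of spins is a special case. With $\mathbb E$ denoting the disorder average, the Edwards–Anderson parameter is
$$Q_n=\mathbb E\langle\sigma_o^z\rangle^2 .$$

A rod is a periodic path $\sigma:[0,\beta]\to\{\pm1\}$. The measure $\mu$ gives weight $B^{2k}dt_1\cdots dt_{2k}$ to each of the two rods with kinks at $t_1<\dots<t_{2k}$. Put
$$\sigma\cdot\tau=\int_0^\beta\sigma\tau\,dt,\qquad M(\sigma)=\frac1\beta\int_0^\beta\sigma\,dt,\qquad (W\psi)(\sigma)=\int e^{J\sigma\cdot\tau}\psi(\tau)\,\mu(d\tau).$$
The iteration of Ref. [4] acts on probability densities by
$$\psi_0(\sigma)\propto\prod_{i=1}^K(W\psi_i)(s_{0i}\sigma).\tag{2}$$
Let $\psi^{(n)}$ be the result of $n$ iterations, starting from $\psi\propto e^{\beta hM}$. On the tree we gauge all couplings to $+J$. This leaves a ferromagnet with symmetric i.i.d. boundary fields, so the law of $\psi^{(n)}$ is invariant under the spin flip.

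Let $\varphi_n$ denote the iterates when all $h_\ell=0$. Their moments increase with $n$ by the Griffiths (GKS) inequalities. Expanding the exponential in $W$ shows that $\varphi_n$ converges uniformly to a symmetric fixed point $\psi_*$, the paramagnet. The corresponding *free state* of the infinite tree is a Markov chain with kernel and marginal
$$PF=\frac{W(\psi_*F)}{W\psi_*},\qquad \pi\propto\psi_*\,(W\psi_*)\,\mu .$$

The kernel of $P$ with respect to $\pi$ is bounded above and away from zero. On $L^2(\pi)$ the operator is compact, self-adjoint and positive semidefinite, and it commutes with the flip. Let $\lambda\in(0,1)$ be its norm on odd functions and $\lambda_e$ its norm on even functions of zero mean. The phase diagram is controlled by
$$\kappa=K\lambda^2 .$$

Below, $\|\cdot\|$ is the norm of $L^2(\pi)$. Positive constants $c,C$ may depend on $q,\beta,J,B$, but not on $n$ or on the law of the boundary fields.

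### B. Correlation Inequalities

The rod measure of a finite ferromagnet is a limit of classical ferromagnets with $N_t$ time slices and time-like coupling $\Gamma=\frac12\ln\coth(\beta B/N_t)$. It inherits the FKG, GKS and Lebowitz [13] inequalities. We use three further results.

First, for arbitrary longitudinal fields $g$ and fields $h\ge0$, possibly time dependent, Theorem 1.1 and Corollary 1.3 of Ref. [11] give
$$\langle\sigma_i(t)\rangle_{g+h}-\langle\sigma_i(t)\rangle_{g-h}\le2\langle\sigma_i(t)\rangle_h,\qquad 
\operatorname{Cov}_g(\sigma_i(t),\sigma_j(t'))\le\langle\sigma_i(t)\sigma_j(t')\rangle_0 .\tag{3}$$

Second, consider one rod in bounded fields $g\le g'$. For increasing $F$, Theorem 3.2 of Ref. [6] gives
$$\langle F\rangle_{g'}-\langle F\rangle_g\ge c\,[F(1)-F(-1)]\int_0^\beta(g'-g)\,dt .\tag{4}$$
Here $\pm1$ are the constant rods, and $c$ depends only on $\beta$ and on a bound for $B$ and the fields. This extends to any non-leaf rod of our ferromagnet: couple its neighbors monotonically and condition on them. For such a rod, differentiation gives $\operatorname{Cov}(M,F)\ge c[F(1)-F(-1)]$.

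Third, a kernel with values in $[a,b]$, $a>0$, contracts the projective distance $\operatorname{osc}\ln(\psi/\psi')$ by the factor $(b-a)/(b+a)$ [14]. For $W$ this factor is $\tanh\beta J$.

Call $F$ *$L$-Lipschitz* if $LM\pm F$ are both increasing, and *strictly increasing* if $F-cM$ is increasing for some $c>0$. Every function $PF$ is Lipschitz. By (4), $PF$ is strictly increasing whenever $F$ is increasing and nonconstant.

### C. The Transfer Operator

The susceptibility between sites at distance $r$ in the free state is
$$\chi_r=\int_0^\beta\langle\sigma_i(0)\sigma_j(t)\rangle\,dt=\beta\,\pi(MP^rM).$$

**Lemma 1.**

(a) *The odd eigenvalue $\lambda$ is simple. Its normalized eigenfunction $f$ is strictly increasing and invariant under time translations, and $\pi(fM)>0$.*

(b) $\lambda_e\le(1-e^{-4\beta B})\lambda^2$.

(c) $\beta\pi(fM)^2\lambda^r\le\chi_r\le\lambda^r/[2J(1-\lambda)]$.

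(d) *$\lambda$ is nonincreasing in $B$, and $\ln\lambda$ grows with $J$ at rate at least $e^{-2\beta J}/J$.*

(e) *The region $\kappa\le1$ is closed, and $\psi_*$ and $\lambda$ are analytic near each of its points. It contains all points with $B>2\sqrt K\,J\tanh\beta B$.*

*Proof.* (a) Let $\lambda'>0$ be the largest eigenvalue on whose eigenspace $M$ has a nonzero projection, and let $f$ be that projection, normalized. As a multiple of $\lim_r(\lambda')^{-r}P^rM$, it is translation invariant and increasing. Being an eigenfunction, it is then strictly increasing.

Let $g$ be an odd eigenfunction orthogonal to $f$, with eigenvalue $\lambda''\ge\lambda'$. It is Lipschitz, so $f+tg$ is increasing for small $|t|$. If $\lambda''>\lambda'$, applying $(\lambda'')^{-r}P^r$ with $r\to\infty$ shows that $g$ and $-g$ are both increasing. If $\lambda''=\lambda'$, the set of $t$ for which $f+tg$ is increasing is closed. It is also open, because an increasing eigenfunction is strictly increasing. So it is the whole line, and again $\pm g$ are increasing. Thus $g=0$, a contradiction.

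(b) The case $B=0$ is trivial. Otherwise take a finite Trotter system, and sets $A,A'$ of even size on two rods at distance $r\ge1$. The switching lemma for random currents [15] gives
$$\operatorname{Cov}(\sigma_A,\sigma_{A'})=\langle\sigma_{A\cup A'}\rangle\Pr(\mathcal E).$$
Here $\mathbf n_1,\mathbf n_2$ are independent currents with sources $A\cup A'$ and $\varnothing$, and $\mathcal E$ is the event that some cluster of $\mathbf n_1+\mathbf n_2$ contains an odd number of points of $A$.

On $\mathcal E$ there are at least two such clusters, and both meet $A'$. Hence none of the $r+1$ rods on the path from $A$ to $A'$ has all its time-like bonds open. Given the parities of the currents, bonds are open independently, and each rod is fully open with probability at least $\tanh^{2N_t}\Gamma=e^{-4\beta B}$. Therefore
$$\Pr(\mathcal E)\le(1-e^{-4\beta B})^{r+1}\Pr(\mathcal E'),$$
where $\mathcal E'$ is the event that some component of the odd bonds of $\mathbf n_1$ contains an odd number of points of $A$.

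In the high temperature expansion, sum first over this component, with source set $S$, and then over the remaining bonds. GKS bounds the correlation in the graph with the component deleted by that in the whole graph. This gives
$$\langle\sigma_{A\cup A'}\rangle\Pr(\mathcal E')\le\sum_S\langle\sigma_S\rangle\langle\sigma_{(A\cup A')\setminus S}\rangle ,$$
where $S$ meets both $A$ and $A'$ in an odd number of points. After the continuum and infinite volume limits, each factor is at most $\lambda^r$. The covariance is thus $O\big([(1-e^{-4\beta B})\lambda^2]^r\big)$. Even monomials span a dense set of even functions, so the spectral theorem gives (b).

(c) The spectral theorem gives the lower bound and $\chi_r\le\lambda^r\chi_0$. We bound $\chi_0$ by Gaussian domination [16]. For a real constant $a$, let
$$Z(a)=\iint\psi_*(\sigma)\psi_*(\tau)\,e^{-\frac J2\int(\sigma-\tau-a)^2dt}\,\mu(d\sigma)\mu(d\tau).$$
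The Gaussian kernel is positive definite, so $Z(a)\le Z(0)$ by Cauchy–Schwarz. At order $a^2$ this reads $2(\chi_0-\chi_1)\le1/J$. Now use $\chi_1\le\lambda\chi_0$.

(d) By (c), $\lambda=\lim\chi_r^{1/r}$, so GKS gives monotonicity in $B$. For $J$ we use the random-cluster representation and an argument of Ref. [17]. Let $\mathcal C$ be the event that two given points, on rods at distance $r$, are connected. Let $X$ count the open space-like bonds, and let $Y$ count the links between these rods that are closed in every time slice. Then $X+Y$ is increasing, $Y=0$ on $\mathcal C$, and $\langle Y\rangle\ge re^{-2\beta J}$. By FKG,
$$J\,\partial_J\Pr(\mathcal C)\ge\operatorname{Cov}(X,1_{\mathcal C})\ge-\operatorname{Cov}(Y,1_{\mathcal C})\ge re^{-2\beta J}\Pr(\mathcal C).$$
Integrating in $J$ and taking limits gives the stated rate.

(e) By (c) and GKS, $\kappa\le1$ holds exactly when the zero-field susceptibilities of all finite subtrees satisfy
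$$\chi(i,j)\le\frac{K^{-\operatorname{dist}(i,j)/2}}{2J(1-K^{-1/2})}.\tag{5}$$
This is a closed condition.

Rescale time to $[0,1]$. The map $\psi\mu\mapsto(W\psi)^K\mu$, followed by normalization, is analytic on symmetric measures in total variation norm, jointly with $\beta J$ and $\beta^2B^2$. Its derivative at $\psi_*$ acts as $KP$ on even functions modulo constants. By (b), its spectral radius is less than one when $\kappa\le1$. The implicit function theorem gives an analytic branch of attracting fixed points with a common basin. For a fixed large $n$ and nearby parameters, $\varphi_n$ lies in that basin, so the branch is $\psi_*$. The simple eigenvalue $\lambda$ is then analytic too.

Finally, the Lebowitz inequality gives $\partial_J\chi\le\chi\mathsf A\chi$ entrywise, where $\mathsf A$ is the adjacency matrix. Hence $\chi\le\sum_{k\ge0}z^{k+1}(J\mathsf A)^k$, where $z=\tanh(\beta B)/B$ is the susceptibility of an isolated spin. On the tree $\mathsf A$ has norm $2\sqrt K$. If $2\sqrt KJz<1$, then $\sum_rK^r\chi_r^2<\infty$ and so $\kappa<1$. ∎

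By (d) and (e), $\kappa=1$ defines an analytic curve in the region $T>0$. We define $B_c(T)$ so that $\kappa\le1$ exactly when $B\ge B_c(T)$.

## IV. Phase Diagram

**Theorem 1.** *Let $q\ge3$, $T>0$ and $B\ge0$. For every law of the boundary fields:*

(i) *If $\kappa\le1$, then $Q_n\to0$, and $\sup_\sigma|\psi^{(n)}-\psi_*|\to0$ in probability. Moreover $Q_n\le q\kappa^{n-1}/[4(1-\lambda)^2]$.*

(ii) *If $\kappa>1$, then $\liminf_nQ_n\ge c>0$.*

(iii) *As a point with $\kappa=1$ is approached from the side $\kappa>1$, every limit point of $Q_n$ equals*
$$\frac{q}{2(q-2)}\,\pi(fM)^2\,(\kappa-1)+O\big((\kappa-1)^{3/2}\big).\tag{6}$$

By Lemma 1(d), the gradient of $\kappa$ does not vanish on the critical curve. So (6) is linear in the distance from it.

### A. The Paramagnetic Phase

**Lemma 2.** *Let $F$ be an $L$-Lipschitz function of the central rod, and let $v$ be at depth $k\ge1$. In arbitrary longitudinal fields, the oscillation of $\langle F\mid\sigma_v=\tau\rangle$ over $\tau$ is at most $L\lambda^{k-1}/(1-\lambda)$.*

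*Proof.* Conditioning puts a field $J\tau(t)$ on the parent $p$ of $v$. FKG gives $|\operatorname{Cov}(F,\sigma_p(t))|\le L\operatorname{Cov}(M(\sigma_o),\sigma_p(t))$. By (3) and GKS, the time integral of the right side is at most $L\chi_{k-1}$. Interpolating between two choices of $\tau$ bounds the oscillation by $2JL\chi_{k-1}$. Apply Lemma 1(c). ∎

The same bound holds for the change in $\langle F\rangle$ under any change of the fields in the branch of $v$. The Efron–Stein inequality, applied to the $qK^{n-1}$ leaves, now gives the explicit bound in Theorem 1(i). That bound does not decay at $\kappa=1$, where we need a further argument.

**Lemma 3.** *There are numbers $\epsilon_j\to0$, depending only on $q$, such that $Q_n\le\epsilon_j$ whenever $n\ge j\ge2$ and $\kappa^j\le2$.*

*Proof.* Let $m=\langle\sigma^z_o\rangle$. By Lemma 2, the fields in a branch at depth $k\le j$ can change $m$ by at most $C_0K^{-k/2}$, where $C_0$ depends only on $q$. Write $\mathbb E_v$ and $\operatorname{Var}_v$ for the mean and variance over the fields in the branch of $v$, and set
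$$I_k=\sum_{v\text{ at depth }k}\mathbb E\operatorname{Var}_vm .$$
Efron–Stein gives $Q_n=I_0\le I_1\le\dots\le I_j\le2C_0^2$. For any $r<j$ there is therefore a $k\in[1,j-r]$ with
$$I_{k+r}-I_k\le\frac{2C_0^2}{\lfloor(j-1)/r\rfloor}.$$

Fix $v$ at depth $k$ and all fields outside its branch. Put $g=(m-\mathbb E_vm)/(C_0K^{-k/2})$, so that $|g|\le1$. This is a function of $K^r$ independent blocks of fields, one for each descendant of $v$ at depth $k+r$. Define
$$S=\sum_i\mathbb E_v[g\mid\text{block }i],\qquad D=\sum_i\mathbb E_v\operatorname{Var}_ig-\operatorname{Var}_vg .$$
In the orthogonal (Hoeffding) decomposition of $g$, a component involving $d\ge1$ blocks enters $D$ with weight $d-1$. Hence $\mathbb E_v(g-S)^2\le D$ and $\operatorname{Var}_vg\le\operatorname{Var}_vS+D$.

The terms of $S$ are independent, centered and bounded by $K^{-r/2}$. Given $\eta>0$, the Berry–Esseen theorem provides $r$ and $p>0$ such that $\operatorname{Var}_vS\ge\eta$ implies $\Pr(|S|\ge2)\ge p$. Since $|g|\le1$, this forces $D\ge p$. Whatever the value of $\operatorname{Var}_vS$, we obtain
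$$\operatorname{Var}_vg\le\eta+(1+1/p)D .$$
Averaging and summing over $v$ gives $Q_n\le2C_0^2\eta+(1+1/p)(I_{k+r}-I_k)$. Let $j\to\infty$ and then $\eta\to0$. ∎

Thus $Q_n\to0$ whenever $\kappa\le1$. To pass from the magnetization to the whole cavity distribution, introduce
$$1+\xi=\frac{\psi/\psi_*}{\pi(\psi/\psi_*)},\qquad a=\pi(f\xi),\qquad x_n=\mathbb E\,(a^{(n)})^2 .$$
For $n\ge1$, both $\psi^{(n)}$ and $1+\xi^{(n)}$ lie between positive constants. By symmetry $\mathbb Ea^{(n)}=0$.

**Lemma 4.** *For $n\ge1$ and every rod $\sigma$,*
$$\operatorname{Var}\psi^{(n)}(\sigma)+\operatorname{Var}\xi^{(n)}(\sigma)\le Cx_n,\qquad 0<x_n\le C\min(x_{n+1},Q_n).$$

*Proof.* For a leaf $\ell$, the function $G_\ell(\sigma)=\langle M(\sigma_\ell)\mid\sigma_{\rm root}=\sigma\rangle$ is increasing. Let $\omega_\ell=G_\ell(1)-G_\ell(-1)>0$. Up to a term independent of $\sigma$, we have $\partial\ln\psi(\sigma)/\partial h_\ell=\beta G_\ell(\sigma)$. So the derivatives of $\psi(\sigma)$, $\xi(\sigma)$ and $a$ are at most $C\omega_\ell$ in absolute value.

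The measure $(1+\xi)\pi$ is the root marginal after an infinite free branch is attached. In this measure, Lemma 1(a), FKG and (4) give
$$\partial a/\partial h_\ell=\beta\operatorname{Cov}(f,G_\ell)\ge c\,\omega_\ell .$$
The same lower bound holds for the derivative of $\langle\sigma_o^z\rangle$. Also by (4), moving the root up one level multiplies $\omega_\ell$ by at least $c$.

If $U+V$ and $U-V$ are increasing functions of independent variables, Harris's inequality gives $\operatorname{Var}V\le\operatorname{Var}U$. Applying this to the derivative bounds gives each comparison in the lemma. Finally, $x_n>0$ because $a$ is strictly increasing in fields that are not deterministic. ∎

**Lemma 5.** *Suppose $x_n\to0$ along a sequence $n\to\infty$, in which the boundary law may vary. Then $\sup_\sigma|\psi^{(n)}-\psi_*|\to0$ in probability along that sequence. The parameters may also vary, provided they converge to a point with $T>0$ and $\kappa\le1$.*

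*Proof.* The functions $\tau\mapsto e^{J\sigma\cdot\tau}$ form a relatively compact family in $L^2(\mu)$. Hence $W$ maps bounded densities into a set that is relatively compact in the uniform norm. Pass to a subsequence on which $\psi^{(n-r)}$ converges in law for every $r$. By Lemma 4 the limits $\psi_r$ are deterministic, and therefore flip symmetric. With $u_r=W\psi_r$, they satisfy $\psi_r\propto u_{r+1}^K$.

*Lower bound on the moments.* Call a function of a rod *ferromagnetic* if its expansion in the products $\sigma(t_1)\cdots\sigma(t_k)$ has nonnegative coefficients. Products and the operator $W$ preserve this property. For a cavity distribution generated by any fields,
$$(W\psi)(\sigma)\,(W\psi)(-\sigma)=\big\langle e^{J\sigma\cdot(\tau-\tau')}\big\rangle ,$$
where $\tau,\tau'$ are the root rods of two independent replicas of the branch. Given the sum of the two replicas everywhere, their difference is a ferromagnet in zero field [13]. All moments of $\tau-\tau'$ are therefore nonnegative. In the limit, $u_r^2$ is ferromagnetic.

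If $K$ is even, it follows that every $\psi_r$ and $u_r$ is ferromagnetic. If $K$ is odd, regard $\psi_r\propto u_{r+1}^{K-1}\,W\psi_{r+1}$ as a linear recursion with ferromagnetic coefficients. Starting it from a constant at level $R$ produces ferromagnetic functions. These converge to $\psi_r$ as $R\to\infty$, by projective contraction. So $\psi_r$ has nonnegative moments, and again every $u_r$ is ferromagnetic.

Now $\psi_r$ is the root marginal of a free branch of depth $R$ whose leaves carry the ferromagnetic weights $u_{r+R+1}^K$. By GKS its moments dominate those of $\varphi_R$. Letting $R\to\infty$, they dominate those of $\psi_*$.

*Upper bound.* Apply the first inequality of (3) with a constant field $h$ on the root, and integrate over $h\in[0,J]$. This gives
$$(W\psi^{(n)})(1)\,(W\psi^{(n)})(-1)\le(W\varphi_n)(1)^2\le(W\psi_*)(1)^2 .$$
Hence $u_r(1)\le(W\psi_*)(1)$. Each side is a sum of time-integrated moments with the positive weights $J^k/k!$. The moments must therefore agree, so $u_r=W\psi_*$ for all $r$ and $\psi_0=\psi_*$.

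For varying parameters the proof is unchanged, since the constants of Lemma 4 are locally uniform and $\psi_*$ is continuous by Lemma 1(e). ∎

Lemmas 3–5 complete the proof of Theorem 1(i).

### B. The Glassy Phase

With $\eta_i=P\xi_i$, the iteration (2) becomes
$$1+\xi'=\frac{\prod_{i=1}^K(1+\eta_i)}{\pi\big(\prod_{i=1}^K(1+\eta_i)\big)},\qquad \|\eta_i\|_\infty\le C\|\xi_i\| .\tag{7}$$
Fix the parameters. We claim that $x_{n+1}/x_n\to\kappa$ along any sequence of depths and boundary laws with $n\to\infty$ and $x_n\to0$.

We first control rare large values of $\xi$. Fix $\delta>0$ and consider the $K^r$ independent inputs $r$ levels below the root. Changing one of them changes the output by at most $C\tanh^r\beta J$. We can therefore choose $r$, and then $\delta'$, so that $\|\xi^{(n)}\|>\delta$ requires at least two inputs of norm greater than $\delta'$. By Lemmas 4 and 5, each input has mean tending to zero and variance $O(x_n)$. Chebyshev's inequality and independence give
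$$\Pr(\|\xi^{(n)}\|>\delta)=O(x_n^2).$$

By (7), $a'=\lambda\sum_ia_i+R$. The remainder $R$ is bounded, and it has Lipschitz constant $O(\delta)$ where all $\|\xi_i\|\le\delta$. Comparing two independent copies of the inputs and using Lemma 4 gives $\operatorname{Var}R\le C\delta^2x_n+O(x_n^2)$. The linear term has variance $\kappa x_n$. Since $\delta$ is arbitrary, the claim follows.

If $\kappa>1$, there are consequently $n_0$ and $x_*>0$, independent of the boundary law, such that $x_{n+1}\ge\sqrt\kappa\,x_n$ whenever $n\ge n_0$ and $x_n\le x_*$. We always have $x_{n+1}\ge cx_n>0$, with $c\le1$. Hence $\liminf x_n\ge cx_*$. Since $x_n\le CQ_n$, this proves Theorem 1(ii).

### C. Critical Behavior

Let $\varepsilon=\kappa-1>0$ and $w_p=\limsup_n\mathbb E\|\xi^{(n)}\|^p$. As the critical point is approached, Lemmas 3–5 show that $w_2\to0$, uniformly in the boundary law. All constants below are uniform near that point.

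Let $e_k$ be the elementary symmetric polynomials in the $\eta_i$. Expanding (7),
$$\xi'=e_1+[e_2-\pi(e_2)]+[e_3-\pi(e_3)-e_1\pi(e_2)]+O\Big(\sum_i\|\xi_i\|^4\Big).\tag{8}$$
Also $\|\xi'-e_1\|\le C\sum_{i<j}\|\xi_i\|\|\xi_j\|$. We need three estimates.

*Higher moments.* For $3\le p\le6$, the last bound gives $w_p\le K\lambda^pw_p+C\Sigma_p$. Here $\Sigma_p$ is a finite sum of products of lower moments whose orders add up to $p$. Since $K\lambda^3<1$, induction gives $w_p=O(w_2^{p/2})$.

*The mean.* The function $\bar\xi=\mathbb E\xi$ is even. Every quadratic or cubic term in (8) contains some input exactly once. Therefore
$$\bar\xi'=KP\bar\xi+O\big(\|\bar\xi\|^2+\|\bar\xi\|\,\mathbb E\|\xi\|^2+\mathbb E\|\xi\|^4\big).$$
Since $K\lambda_e<1$ by Lemma 1(b), we get $\limsup\|\bar\xi\|=O(w_2^2)$.

*The other modes.* Put $\xi^\perp=\xi-af$. By Lemma 1(a,b), the norm $\lambda_2$ of $P$ on functions orthogonal to $1$ and $f$ satisfies $K\lambda_2^2<1$. Independence gives
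$$\big(\mathbb E\|\xi'^\perp\|^2\big)^{1/2}\le\big(K\lambda_2^2\,\mathbb E\|\xi^\perp\|^2\big)^{1/2}+K\|\bar\xi\|+C\,\mathbb E\|\xi\|^2 .$$
So $\limsup\mathbb E\|\xi^\perp\|^2=O(w_2^2)$. In particular $w_2\le2X$, where $X=\limsup x_n$ is positive by Theorem 1(ii).

Now project (8) on $f$:
$$a'=\lambda\sum_ia_i+\pi(fe_2)+\pi(fe_3)-\lambda\,\pi(e_2)\sum_ia_i+O\Big(\sum_i\|\xi_i\|^4\Big).$$
Square and average, for large $n$. The quadratic term is $\kappa x_n$. Terms of degree five or more are $O(X^{5/2})$. Cubic and quartic terms containing some input exactly once carry a factor $\bar\xi$ and are $O(X^3)$. The terms $\mathbb E\,\pi(f\eta_i\eta_j)^2$ are also $O(X^3)$, because $\pi(f^3)=0$. The only remaining contribution is
$$-4\lambda^2\sum_{i<j}\mathbb E\,a_ia_j\,\pi(\eta_i\eta_j)=-2K(K-1)\lambda^4x_n^2+O(X^3).$$
We recover the classical form (1):
$$x_{n+1}=\kappa x_n-\gamma x_n^2+O(X^{5/2}),\qquad \gamma=2\kappa^2(K-1)/K .\tag{9}$$

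The map $x\mapsto\kappa x-\gamma x^2$ is increasing for small $x$. Taking the upper limit in (9) gives $X=\varepsilon/\gamma+O(\varepsilon^{3/2})$. For a large enough constant $C'$, the number $y=\varepsilon/\gamma-C'\varepsilon^{3/2}$ is less than $X$, and (9) shows that $x_n\ge y$ implies $x_{n+1}\ge y$. So $\liminf x_n$ has the same expansion as $X$.

Finally, the central rod has distribution proportional to $\pi\prod_{i=1}^q(1+\eta_i)$. Hence
$$Q_{n+1}=q\lambda^2\pi(fM)^2x_n+O(X^{3/2}).$$
This gives (6) and completes the proof of Theorem 1. ∎

### D. The Ends of the Critical Line

**Weak field.** The operator $P$ is conjugate to a multiple of $F\mapsto W[(W\psi_*)^{K-1}F]$. So $\lambda$ is the ratio of the leading odd and even eigenvalues of the latter. Lemma 1(e) allows us to expand them in $B^2$ near $(T_{\rm cl},0)$.

Put $b=\beta J$ and give the constant rods weight one. Rods with two kinks then have weight $\frac12\beta^2B^2(\cosh bM/\cosh b)^{K-1}dM+O(B^4)$. The unperturbed eigenfunctions are $\sinh bM/\sinh b$ and $\cosh bM/\cosh b$, each of squared norm two. First order perturbation theory gives
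$$\ln\frac{\lambda}{\tanh b}=\frac{\beta^2B^2}{4}\int_{-1}^1\Big(\frac{\cosh bM}{\cosh b}\Big)^{K-1}\Big[\frac{\sinh^2bM}{\sinh^2b}-\frac{\cosh^2bM}{\cosh^2b}\Big]dM+O(B^4).$$
For $q=3$ at $T_{\rm cl}$ we have $\sinh b=1$. The integral is then $-\sqrt2/(3b)$, and $\partial_b\ln\tanh b=1/\sqrt2$. Solving $\kappa=1$ yields
$$T_c(B)=\frac{J}{\ln(1+\sqrt2)}\Big[1-\frac{B^2}{6J^2}+O(B^4)\Big].$$

**Zero temperature.** For $B>0$, let $\chi_r^\infty$ be the supremum, over finite subtrees with free boundary, of the ground state susceptibility at distance $r$.

**Theorem 2.** *The limit $B_*=\lim_{T\to0}B_c(T)$ exists, equals $\sup_TB_c(T)$, and lies in $[\sqrt KJ,\,2\sqrt KJ]$. For $B\ge B_*$, the ground state has $Q_n\to0$, and $K^r(\chi^\infty_r)^2$ is bounded. For $0<B<B_*$, the latter quantity grows at least exponentially.*

*Proof.* We first show that finite-volume susceptibilities do not decrease when $\beta$ is doubled. The Trotter graph at $2\beta$ is a double cover of the one at $\beta$. General covers are treated in Ref. [18]; for a double cover the variables of Ellis and Monroe [19] give a short proof.

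Let $y,d$ be the sum and difference of the two spins above a site, divided by $\sqrt2$. Define $y',d'$ in the same way for two disjoint copies of the base graph, taken independent of the cover. Set
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(y+y',\;y-y',\;d'+d,\;d'-d)/\sqrt2 .$$
Each bond contributes $y_iy_j+y_i'y_j'+d_i'd_j'\pm d_id_j$, times its coupling, to the joint exponent. This expression and $y_iy_j-y'_iy'_j$ are polynomials in the $\alpha$'s with nonnegative coefficients. By symmetry, a single-site moment of the $\alpha$'s vanishes unless all four exponents have the same parity. The remaining moments are nonnegative, because $4\alpha_1\alpha_2\alpha_3\alpha_4=(y^2-y'^2)^2$. Expanding the exponential gives $\langle y_iy_j\rangle\ge\langle y_i'y_j'\rangle$. Summing over time gives the claim.

A finite system with $B>0$ and no longitudinal field has a unique ground state, which is flip symmetric. Its susceptibilities therefore converge as $\beta\to\infty$, and repeated doubling gives $\chi_r\le\chi^\infty_r$ at every temperature.

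Define $B_*=\sup_TB_c(T)$, which is at most $2\sqrt KJ$ by Lemma 1(e). If $B\ge B_*$, then (5) and Lemma 3 hold at every temperature with constants independent of $\beta$. Both pass to the ground state. If $B<B_*$, then $\kappa>1$ at some temperature, so $K^r(\chi_r^\infty)^2$ grows at least exponentially by Lemma 1(c). Some finite subtree then violates (5) in its ground state, and hence at all low enough temperatures. This proves $B_c(T)\to B_*$.

For the lower bound, keep only a chain inside the tree. For $B>J$ its equal-time ground state correlation is $(J/B)^{r+o(r)}$ [20]. By GKS, the correlation at time separation $t$ is at least $e^{-2B|t|}$ times this. Thus (5) fails when $J<B<\sqrt KJ$. ∎

## V. Random Graphs

Let $G_N$ be $q$-regular graphs on $N$ vertices, with edge sets $E$. We assume they are locally tree-like: for each $r$, the fraction of balls of radius $r$ that contain a cycle tends to zero. Random regular graphs have this property with high probability. Put independent uniform signs $s$ on the edges, and let $Z(s)=\operatorname{Tr}e^{-\beta H}$ with no longitudinal field. The paramagnetic cavity prediction for $N^{-1}\ln Z$ is
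$$\Phi=\ln\int(W\psi_*)^q\,d\mu-\frac q2\ln\int\psi_*W\psi_*\,d\mu .$$

**Theorem 3.** *Let $T>T_{\rm cl}/2$ and $B\ge0$. The function $\Phi$ is analytic in this region. If $\kappa\le1$, then $N^{-1}\mathbb E\ln Z\to\Phi$. If $\kappa>1$, then $\limsup N^{-1}\mathbb E\ln Z<\Phi$.*

*Proof.* We compare the quenched and annealed ensembles, a strategy familiar from classical planted models [21]. Let $\mathcal Q$ be the joint law of uniform signs and rods drawn from their Gibbs measure, and let $\mathcal A=(Z/\mathbb EZ)\,\mathcal Q$. Their relative entropy is
$$\Delta_N=D(\mathcal Q\|\mathcal A)=\ln\mathbb EZ-\mathbb E\ln Z\ge0 .$$

*The annealed model.* Summing out the signs gives the link weight $\cosh(J\sigma\cdot\tau)\in[1,\cosh\beta J]$. The associated iteration contracts projective distances by $K\tanh^2(\beta J/2)$, which is less than one for $T>T_{\rm cl}/2$. This kernel agrees with $W$ on even functions, so the fixed point is $\psi_*$. It is analytic by the implicit function theorem.

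Condition $\mathcal A$ on everything outside a large ball that is a tree. As the radius grows, the law near the center converges in total variation, uniformly in the conditioning, to a law $\mathcal L$. Under $\mathcal L$ the signs are uniform, and the gauged rods are independent of them and in the free state.

Consequently $N^{-1}\partial_J\ln\mathbb EZ$ tends to $\frac q2\langle\sigma_i\cdot\sigma_j\rangle$, evaluated on a link of the free state. This equals $d\Phi/dJ$, because the functional defining $\Phi$ is stationary at $\psi_*$. Integrating from $J=0$ gives $N^{-1}\ln\mathbb EZ\to\Phi$. It remains to decide when $\Delta_N=o(N)$.

*The case $\kappa<1$.* For a link $e=(ij)$, let $F_e=e^{-2Js_e\sigma_i\cdot\sigma_j}$. Reversing $s_e$ multiplies $Z$ by $R_e=\mathcal A[F_e\mid s]$. Given all other signs, $s_e$ has a bias of size $|1-R_e|/(1+R_e)$ under $\mathcal A$. By the chain rule, the relative entropy $D_N$ of the annealed signs with respect to uniform signs satisfies
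$$D_N\le\sum_e\mathcal A\big[(R_e-1)^2\big].$$

By Jensen's inequality, each term can only increase if we also condition on the rods at distance $r$ or more from $e$. For all but $o(N)$ links, the resulting local quantity converges to the variance, in the free state, of the conditional mean of $F_e$ given the $2K^r$ rods at distance $r$. Here we use that $F_e$ has mean one under $\mathcal L$.

Reveal those rods one at a time. The proof of Lemma 2 applies equally to a Lipschitz function of two adjacent rods, so each martingale increment is at most $C\lambda^r$. The variance is at most $C\kappa^r$. Since $r$ is arbitrary, $D_N=o(N)$.

Reversing one sign changes $\ln Z$ by at most $2\beta J$. The entropy inequality and the Azuma–Hoeffding bound therefore give $\mathcal A[\ln Z]-\mathbb E\ln Z\le C\sqrt{ND_N}$. Since $\mathcal A[\ln Z]=\ln\mathbb EZ+D_N$, we conclude that $\Delta_N=o(N)$.

The case $\kappa=1$ follows by increasing $J$ to its critical value. Indeed $\kappa$ is strictly increasing in $J$, and $\Delta_N/N$ is Lipschitz in $J$ uniformly in $N$.

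*The case $\kappa>1$.* Suppose $\Delta_N=o(N)$ along a subsequence. Split the balls of a fixed radius into boundedly many classes of mutually distant balls. Under $\mathcal A$, the balls in one class are independent given their common exterior. The conditional relative entropies of $\mathcal Q$ in these balls thus sum to at most $\Delta_N$. By Pinsker's inequality, $\mathcal Q$ also has the local limit $\mathcal L$ around all but $o(N)$ links.

Under $\mathcal Q$ the signs have entropy $|E|\ln2$. Reveal the bit $\sigma_v(0)$ at each vertex independently with probability $\delta$. The conditional entropy of the signs is then at least
$$|E|\ln2-\delta N\ln2 .\tag{10}$$
We contradict this by predicting the signs one by one, in the order given by independent uniform labels in $[0,1]$.

Fix $p_0<1$ with $p_0\kappa>1$, and consider a link $e=(ij)$ with label $p\ge p_0$. On the side of $i$, take the revealed vertices at distance $r$ from $i$ that are joined to it by earlier links. Let $U$ be the sum of their bits, each multiplied by the product of the signs along its path to $i$. Define $V$ likewise on the side of $j$.

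Put $\Lambda=\delta(pK\lambda)^r$. Under $\mathcal L$, Lemma 1(a) and a count of pairs by their last common ancestor give
$$\mathcal L[s_eUV]\ge\lambda\,\pi(fM)^2\Lambda^2,\qquad 
\mathcal L[U^2]\le\delta(pK)^r+\delta^2\sum_{k=1}^r(pK)^{r+k}\lambda^{2k}\le C\Lambda^2 .$$
The last step holds once $r$ is large, depending on $\delta$, with $C$ independent of $\delta$ and $p$. The weight of the link $e$ is bounded above and below, so $\mathcal L[U^2V^2]\le C\Lambda^4$.

Both $U$ and $V$ are known before $s_e$ is revealed. By Cauchy–Schwarz, the conditional mean of $s_e$ given the local data has mean square at least $c$, independently of $\delta$. Its conditional entropy is then at most $\ln2-c/2$. The chain rule bounds the conditional entropy of all the signs by
$$|E|\big[\ln2-c(1-p_0)/2+o(1)\big].$$
For small $\delta$ this contradicts (10). Hence $\liminf\Delta_N/N>0$. ∎

## VI. Discussion and further work

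The phase boundary of the quantum cavity process is fixed by a problem without disorder. One iterates $\psi\mapsto(W\psi)^{q-1}$ from a constant and computes one eigenvalue at the limit. No population of effective actions is needed, and no discontinuous transition preempts the linear instability. The linear onset observed in Ref. [4] holds along the whole line at $T>0$. When it is expressed in terms of $\kappa-1$, quantum fluctuations enter its amplitude only through the factor $\pi(fM)^2$.

Three questions remain. For $B<B_*$ we have proved order at all sufficiently low positive temperatures and linear instability of the paramagnetic ground state, but not a positive order parameter at $T=0$ itself. Inside the glassy phase we have bounded $Q_n$ without showing that the law of $\psi^{(n)}$ converges. Finally, Theorem 3 does not cover $T\le T_{\rm cl}/2$. Reaching the lowest temperatures on random graphs will probably require another method, since in the fully connected model the quenched and annealed free energies differ at low temperature even within the paramagnet [8, 10].
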